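\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defproblem}[4]{
\vspace{1mm}
\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1 \hfill {\bf Parameter:} #3\\
{\bf Input:} #2\\
{\bf Question:} #4
\end{minipage}}
\vspace{1mm}}

\newcommand{\dmc}{\textsc{Directed Multicut}}
\newcommand{\bc}{\textsc{Bundled Cut}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\Lad}{\mathsf{Lad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Fixed-parameter tractability of multicut\\ in digraphs excluding a bidirected path}
\author{Claude}
\date{Autonomous unpublished manuscript}
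\maketitle

\begin{abstract}
In \dmc{} we are given a digraph, $r$ terminal pairs and an integer $p$, and we want to separate all the pairs by deleting at most $p$ non-terminal vertices. With parameter $p+r$, the problem is fixed-parameter tractable in acyclic digraphs (Kratsch et al.~\cite{dags}) and $W[1]$-hard in general, already for $r=4$ (Pilipczuk and Wahlstr\"om~\cite{four}). We determine which cyclic structure causes the hardness. Let $\cC$ be any class of digraphs closed under butterfly minors, and consider inputs whose strong components belong to $\cC$. We prove that \dmc{} is fixed-parameter tractable if $\cC$ excludes some bidirected path, and $W[1]$-hard for $r=4$ otherwise. We also prove a dichotomy for cuts with bundles, a problem that captures hitting all walks accepted by a finite automaton. Here there are exactly two obstructions, bidirected paths and directed ladders. In particular, all these problems, as well as \textsc{Directed Odd Cycle Transversal}, become fixed-parameter tractable once the cycle rank is added to the parameter.
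\end{abstract}

\section{Introduction}

A problem with a parameter $k$ is \emph{fixed-parameter tractable} (FPT) if instances of size $n$ can be solved in time $f(k)n^{O(1)}$ for a computable function $f$. Since Marx~\cite{marx} introduced important separators, cut problems have supplied this theory with many of its techniques. In undirected graphs, \textsc{Multicut} is FPT in the size $p$ of the cutset alone~\cite{bdt,mr}. In directed graphs this parameterization is $W[1]$-hard~\cite{mr}, so one adds the number $r$ of terminal pairs to the parameter.

The dependence on $r$ is now understood. \dmc{} is FPT for $r=2$ by shadow removal~\cite{chm}, whose overhead was recently improved in~\cite{chu}. It has a randomized FPT algorithm for $r=3$~\cite{three}, based on flow-augmentation~\cite{flowaug} and twin-width. For $r=4$ it is $W[1]$-hard~\cite{four}.

Much less is known about the dependence on the digraph. Kratsch, Pilipczuk, Pilipczuk and Wahlstr\"om~\cite{dags} gave an FPT algorithm with parameter $p+r$ for acyclic digraphs. They pointed out that their argument relies on acyclicity, and asked what happens without it. Directed treewidth and directed pathwidth do not help, because both are bounded on the hard instances of~\cite{four}. This leaves the question of which cycles make the problem hard.

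\paragraph{Our results.} We answer this question for every restriction on the strong components that is closed under butterfly minors.

\defproblem{\dmc}{A digraph $G$, terminal pairs $(s_i,t_i)$ for $1\le i\le r$, and an integer $p$.}{$p+r$}{Is there a set $Z$ of at most $p$ non-terminal vertices such that $G-Z$ has no $s_it_i$-path for any $i$?}

The \emph{bidirected path} $\BP_\ell$, also called a cycle chain, is obtained from the undirected path on $\ell$ vertices by replacing each edge with two opposite arcs. For a class $\cC$, a \emph{$\cC$-digraph} is a digraph whose strong components all belong to $\cC$. The arcs between different components are unrestricted.

\begin{theorem}\label{thm:main}
Let $\cC$ be a class of digraphs closed under butterfly minors.
\begin{enumerate}
\item If $\BP_\ell\notin\cC$ for some $\ell$, then \dmc{} on $\cC$-digraphs can be solved deterministically in time $f(p,r,\ell)\,n^{O(1)}$, where $f$ is computable and the exponent is an absolute constant.
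\item Otherwise, \dmc{} on $\cC$-digraphs is $W[1]$-hard with parameter $p$, even for $r=4$.
\end{enumerate}
\end{theorem}

Acyclic digraphs are the case $\ell=2$. The second item is an adaptation of the reduction of~\cite{four}. Our main contribution is the first item, which says that the bidirected paths used in that reduction are unavoidable.

The method applies to a much more general problem, in which deleting one vertex of a \emph{host} digraph deletes a whole bundle of vertices in a network. (For bundled cuts without a host, see~\cite{flowaug}.)

\defproblem{\bc}{A host digraph $G$ with some vertices marked undeletable; a digraph $H$ with a vertex $s$ of in-degree zero and a vertex $t$ of out-degree zero; integers $p,q$; and a map $\varphi\colon V(H)\setminus\{s,t\}\to V(G)$. Every vertex of $G$ has at most $q$ preimages, and $\varphi$ maps arcs of $H-\{s,t\}$ to arcs of $G$.}{$p+q$}{Is there a set $Z$ of at most $p$ deletable vertices of $G$ such that $H-\varphi^{-1}(Z)$ has no $st$-path?}

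The \emph{directed ladder} $\Lad_\ell$ consists of two disjoint paths $(u_1,\dots,u_\ell)$ and $(v_\ell,\dots,v_1)$, together with the arcs $(u_i,v_i)$ and $(v_i,u_i)$ for all $i$.

\begin{theorem}\label{thm:bundled}
Let $\cC$ be a class of digraphs closed under butterfly minors, and consider \bc{} with the host restricted to $\cC$-digraphs.
\begin{enumerate}
\item If $\BP_\ell,\Lad_\ell\notin\cC$ for some $\ell$, then a solution, if there is one, can be found deterministically in time $f(p,q,\ell)\,n^{O(1)}$.
\item Otherwise, the problem is $W[1]$-hard with parameter $p$, even for $q=8$.
\end{enumerate}
\end{theorem}

Bidirected paths and directed ladders are two of the three obstructions to bounded \emph{cycle rank}, the directed analogue of treedepth. Hatzel et al.~\cite{cyclerank} show that a class has bounded cycle rank if and only if it excludes a member of each of the three families as a butterfly minor. So we obtain the following.

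\begin{corollary}\label{cor:rank}
Each of the following problems is FPT when the cycle rank of the input digraph is added to the stated parameter.
\begin{enumerate}
\item \dmc, with parameter $p+r$.
\item Given an arc-labelled digraph, two vertex sets and a nondeterministic automaton with $q$ states, delete $p$ vertices to destroy all accepted walks from the first set to the second; the parameter is $p+q$.
\item \textsc{Directed Odd Cycle Transversal}, with the solution size $p$ as the parameter.
\end{enumerate}
\end{corollary}

All three problems are $W[1]$-hard in general; for the last one see~\cite{doct}. Theorem~\ref{thm:main} goes beyond bounded cycle rank, as it allows arbitrarily long ladders as strong components.

Our algorithm uses neither shadow removal nor flow-augmentation. It sweeps the digraph in an almost topological order and keeps a small representative family of partial solutions. The family stays small because of an \emph{exchange lemma}: from many partial solutions we can assemble a new one that does the work of several of them. To prove it, we show that in a long regular sequence of separators each vertex moves either towards the sink or towards the source. We then push all vertices back against their direction of motion, discarding those that become unnecessary. This can fail only if some vertex has to be pushed both ways, and such a vertex traces out one of the obstructions. The function $f$ comes from Ramsey's theorem, and on acyclic digraphs it is far worse than the bound of~\cite{dags}.

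\paragraph{Organization of the paper.} Section~\ref{sec:prel} collects the tools on separators and butterfly minors. Section~\ref{sec:alg} gives the algorithm and proves Corollary~\ref{cor:rank}. The hardness statements are proved in Section~\ref{sec:lb}, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prel}

Digraphs are simple, and $[n]=\{1,\dots,n\}$. A path does not repeat vertices, while a walk may. By $\Pi[u,v]$ we denote the subpath of $\Pi$ from $u$ to $v$. In a \bc{} instance we write $\wh X=\varphi^{-1}(X)$.

We view \dmc{} as \bc{} with $q=r$. The network $H$ consists of $r$ disjoint copies of $G$, with an arc from $s$ to $s_i$ and an arc from $t_i$ to $t$ in the $i$-th copy. The terminals are undeletable.

We use Ramsey's theorem in the following form. Given a bounded number of properties of increasing tuples of bounded length, every sufficiently large set of integers has a large subset on which each property is \emph{homogeneous}, that is, holds for all tuples or for none. All thresholds hidden in the words ``sufficiently large'' are computable functions of the parameters.

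\subsection{Important separators and traces}

Fix a digraph with a vertex $s$. For a vertex set $S\not\ni s$, let $R(S)$ be the set of vertices reachable from $s$ after deleting $S$. An \emph{$s$--$t$ separator} is a set $S$ avoiding $s$ and $t$ with $t\notin R(S)$.

\begin{lemma}[\textbf{important separators}, \cite{marx,cll,chm}]\label{lem:imp}
Given $s,t$ and $b$, in time $4^bn^{O(1)}$ one can list at most $4^b$ $s$--$t$ separators of size at most $b$, called important, such that every $s$--$t$ separator $S$ of size at most $b$ satisfies $R(S)\subseteq R(S')$ for some listed $S'$.
\end{lemma}

The next lemma is due to Pilipczuk and Wahlstr\"om. We include its short proof.

\begin{lemma}[\textbf{anti-isolation}, \cite{four}]\label{lem:anti}
Let $U\not\ni s$ be a vertex set. Suppose that for every $u\in U$ there is a set $S_u$ of size at most $b$ with $R(S_u)\cap U=\{u\}$. Then $|U|\le D(b):=(b+1)4^{b+1}$.
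\end{lemma}
\begin{proof}
Add a vertex $t'$ with an arc from every vertex of $U$. The set $S_u\cup\{u\}$ is an $s$--$t'$ separator that leaves an in-neighbour of $u$ reachable. So does some important $s$--$t'$ separator of size at most $b+1$, and this separator must contain $u$.
\end{proof}

A \emph{$b$-trace} on a vertex set $\Gamma\not\ni s$ is a set of the form $R(S)\cap\Gamma$ with $|S|\le b$.

\begin{lemma}\label{lem:traces}
There are at most $(|\Gamma|+1)^{D(b)}$ $b$-traces on $\Gamma$. They can be listed in time $(|\Gamma|+1)^{D(b)}4^bn^{O(1)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:anti}, the traces shatter no set of size more than $D(b)$, so the Sauer--Shelah lemma gives the bound. To test whether $\tau\subseteq\Gamma$ is a trace, add a vertex $t'$ with arcs from $\Gamma\setminus\tau$. By Lemma~\ref{lem:imp}, $\tau$ is a trace if and only if some important $s$--$t'$ separator of size at most $b$ leaves all of $\tau$ reachable. Now insert the vertices of $\Gamma$ one at a time, and test both extensions of each trace found so far.
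\end{proof}

\subsection{Butterfly minors and an ordering of the vertices}

An arc is \emph{butterfly-contractible} if it is the only arc leaving its tail or the only arc entering its head. A \emph{butterfly minor} is obtained from a subgraph by repeatedly contracting such arcs. We say that $G$ \emph{excludes} a digraph if that digraph is not a butterfly minor of $G$. A strongly connected butterfly minor of $G$ is a butterfly minor of a strong component of $G$. Hence, if $\cC$ is closed under butterfly minors and does not contain $\BP_\ell$, then every $\cC$-digraph excludes $\BP_\ell$. The same holds for $\Lad_\ell$.

The \emph{cylindrical grid} of order $\ell$ has vertices $(j,i)$ for $j\in[\ell]$ and $i\in[2\ell]$. It has arcs $(j,i)\to(j,i+1)$, with $i$ taken cyclically, arcs $(j,i)\to(j+1,i)$ for odd $i$, and arcs $(j+1,i)\to(j,i)$ for even $i$. We need three facts about directed treewidth.

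\begin{theorem}\label{thm:dtw}
Let $G$ be a digraph of directed treewidth $w$.
\begin{enumerate}
\item \emph{(\cite{grid})} If $G$ excludes the cylindrical grid of order $\ell$, then $w$ is bounded by a computable function of $\ell$.
\item \emph{(\cite{jrst})} If $G$ has $N$ pairwise intersecting strongly connected subgraphs, and each vertex lies in at most $c$ of them, then $w\ge N/c-1$.
\item \emph{(\cite{campos})} In time FPT in $w$ one can compute at most $n$ vertex sets of size $O(w+1)$ such that, for every $U\subseteq V(G)$, deleting one of these sets leaves at most $|U|/2$ vertices of $U$ in each strong component.
\end{enumerate}
\end{theorem}

The subgraphs in the second item define a haven of order $\lceil N/c\rceil$. The sets in the third item are the bags of the arboreal decomposition computed in~\cite{campos}, each taken with its incident guards. The right set for $U$ belongs to the deepest node whose subtree holds more than half of $U$.

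\begin{lemma}\label{lem:order}
If $G$ excludes $\BP_\ell$, then its directed treewidth is bounded by a computable function of $\ell$. Moreover, in time FPT in $\ell$ one can order $V(G)$ so that, for every prefix $P$, at most $f(\ell)(1+\log n)$ vertices outside $P$ have an out-neighbour in $P$.
\end{lemma}
\begin{proof}
In the cylindrical grid of order $\ell$, take the path $(1,1),\dots,(\ell,1)$. Take a second path that, for $j=\ell,\dots,2$, goes along the $j$-th cycle from $(j,1)$ to $(j,2j)$, steps to $(j-1,2j)$, and continues along that cycle to $(j-1,1)$. The union of the two paths is a subdivision of $\BP_\ell$. So the first claim follows from Theorem~\ref{thm:dtw}(1).

We order a set $U$ recursively, starting with $U=V(G)$. Take the set given by Theorem~\ref{thm:dtw}(3) for $U$, and let $S_U$ be its intersection with $U$. List the strong components of $G[U]-S_U$ topologically, order each of them recursively, and put $S_U$ last. Consider an arc that enters a prefix $P$ from outside, and the smallest set $U$ of the recursion containing both its ends. The tail of the arc lies in $S_U$. Since $U$ is an interval of the order, it contains the last vertex of $P$. At most $1+\log n$ sets of the recursion do so.
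\end{proof}

\subsection{Chains and reversals}

The obstructions will appear in the following two forms.

\begin{definition}[\textbf{reversal, chain}]
A \emph{reversal} of size $M$ is a set of $M$ vertices that two paths visit in opposite orders. A \emph{chain} of length $M$ is a sequence of $M$ strongly connected subgraphs in which consecutive members intersect. It has \emph{congestion} $c$ if each vertex lies in at most $c$ members. It is \emph{clean} if non-consecutive members are disjoint.
\end{definition}

The proof of the next lemma uses the standard lacing of two paths. Related extractions of bidirected paths and ladders appear in~\cite{cyclerank}.

\begin{lemma}\label{lem:chains}
There is a computable function $M(\ell,c)$ such that every digraph $G$ excluding $\BP_\ell$ has the following properties.
\begin{enumerate}
\item $G$ has no reversal of size $\ell^*:=M(\ell,4)+1$.
\item If $G$ has a chain of length $M(\ell,c)$ and congestion $c$, then $\Lad_\ell$ is a butterfly minor of $G$.
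\end{enumerate}
\end{lemma}
\begin{proof}
We treat both items together. Suppose that a path $\Pi$ visits $z_1,\dots,z_{\ell^*}$ in this order, and a path $\Theta_0$ visits them in the opposite order. Then the subgraphs $C_j=\Pi[z_j,z_{j+1}]\cup\Theta_0[z_{j+1},z_j]$ form a chain of congestion $4$. So in both cases we have a long chain $C_1,C_2,\dots$ of congestion $c$.

\emph{Cleaning.} Put $C[i,j)=C_i\cup\dots\cup C_{j-1}$. Make the property ``$C[i,j)$ meets $C[i',j')$'' of quadruples $i<j<i'<j'$ homogeneous. If it always holds, disjoint intervals give many pairwise intersecting strongly connected subgraphs of congestion $c$. This contradicts Theorem~\ref{thm:dtw}(2) and Lemma~\ref{lem:order}. So it never holds, and by merging consecutive members we get a clean chain $D_1,\dots,D_L$ with $L=6\ell^2+2\ell+2$.

Let $\ind(v)$ be the least $j$ with $v\in D_j$. If $v\in D_j$, then $\ind(v)\in\{j-1,j\}$. Choose $z\in D_1$ and $z'\in D_L$. Choose a $zz'$-path $\Pi$ whose arcs are drawn from the $D_j$ in non-decreasing order of $j$, and a $z'z$-path $\Theta_0$ whose arcs are drawn in non-increasing order. Such paths arise from the obvious walks by erasing cycles. In the case of a reversal we use subpaths of the two given paths. If $u$ precedes $v$ on $\Pi$, or follows $v$ on $\Theta_0$, then
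\begin{equation}\label{eq:mono}
\ind(u)\le\ind(v)+1.
\end{equation}

\emph{Lacing.} Let $\Theta$ be a $z'z$-path in $\Pi\cup\Theta_0$ with the fewest arcs outside $\Pi$. If $u$ precedes $v$ on both $\Pi$ and $\Theta$, then $\Theta[u,v]=\Pi[u,v]$, since otherwise rerouting along $\Pi$ would improve $\Theta$. Hence the maximal common subpaths of $\Pi$ and $\Theta$, which may be single vertices, occur on the two paths in opposite orders. If there are at least $\ell$ of them, then contracting each to a vertex gives a subdivision of a bidirected path on at least $\ell$ vertices. So there are fewer than $\ell$.

Along $\Theta$, the value of $\ind$ drops by at least $L-2$ in total. By~\eqref{eq:mono}, it drops by at most one along each common subpath. Therefore some segment $\Sigma=\Theta[u,v]$ between two consecutive common subpaths has $\ind(u)-\ind(v)\ge6\ell+1$. This segment is a subpath of $\Theta_0$ with no internal vertex on $\Pi$. In the case of a reversal, it has no $z_j$ in its interior, so it lies in a single member of the chain. This contradiction proves the first item.

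\emph{The ladder.} Consider the $2\ell$ indices $j=\ind(v)+2+3i$ for $0\le i<2\ell$. The corresponding subgraphs $D_j$ are pairwise disjoint and avoid $u$ and $v$. As the chain is clean, each of them meets both $\Sigma$ and $\Pi[v,u]$. In $D_j$ take a shortest path from $\Sigma$ to $\Pi[v,u]$ if $i$ is even, and from $\Pi[v,u]$ to $\Sigma$ if $i$ is odd. Call it the $i$-th rung. By~\eqref{eq:mono}, the rungs attach to $\Pi[v,u]$ in increasing order and to $\Sigma$ in decreasing order. Keep only these two paths and the rungs. For each even $i$, contract on both paths the segment between the ends of rungs $i$ and $i+1$. Every arc of these segments is the only arc entering its head. The result contains a subdivision of $\Lad_\ell$.
\end{proof}

\section{The algorithm}\label{sec:alg}

\subsection{Partial solutions and the exchange lemma}

Throughout this section $b=pq$. Consider a \bc{} instance and a set $P\subseteq V(G)$, and put $Q=V(H)\setminus(\wh P\cup\{s\})$. Note that $t\in Q$.

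\begin{definition}[\textbf{admissible prefix}]
The set $P$ is an \emph{admissible prefix} if $H$ has no arc from $Q$ to $\wh P$, the digraph $G[P]$ excludes $\BP_\ell$, and at least one of the following holds:
\begin{itemize}
\item[(A)] $G[P]$ excludes $\Lad_\ell$;
\item[(B)] $H[\wh P]$ is a disjoint union of copies of $G[P]$, and $\varphi$ is the natural projection.
\end{itemize}
Sets $X\subseteq P$ and $B\subseteq Q\setminus\{t\}$ are \emph{compatible} if $\wh X\cup B$ is an $s$--$t$ separator in $H$.
\end{definition}

The set $B$ need not be a union of bundles, and its vertices need not be deletable.

\begin{lemma}[\textbf{exchange lemma}]\label{lem:exchange}
There is a computable function $m_0(p,q,\ell,d)$ with the following property. Let $P$ be an admissible prefix and let $k\le p$. Suppose we are given at least $m_0$ compatible pairs $(X_a,B_a)$ with $|X_a|\le k$ and $|B_a|\le b$. Then some set $X^*\subseteq\bigcup_aX_a$ of size at most $k$ is compatible with $B_a$ for at least $d$ indices $a$.
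\end{lemma}

We first derive the algorithm from this lemma. Its proof takes up Sections~\ref{ss:levels}--\ref{ss:cases}.

\begin{lemma}[\textbf{representative families}]\label{lem:rep}
Let $P$ be an admissible prefix, and let $\cF$ be a family of subsets of $P$ of size at most $k\le p$. In time $f(p,q,\ell)(n+|\cF|)^{O(1)}$ one can compute a family $\cF'$ of at most $f(p,q,\ell)$ subsets of $\bigcup\cF$, each of size at most $k$, with the following property. Every set $Y$ of size at most $b$ that is compatible with a member of $\cF$ is compatible with a member of $\cF'$.
\end{lemma}
\begin{proof}
Let $A(X)$ be the set of vertices of $Q$ that have an in-neighbour reachable from $s$ in $H[\wh P\cup\{s\}]-\wh X$. Let $T(Y)$ be the set of vertices that reach $t$ in $H[Q]-Y$. No arc leaves $Q$, so $X$ and $Y$ are compatible if and only if $A(X)\cap T(Y)=\emptyset$.

Add to $H[Q]$ a new source with arcs to $A(X)$, reverse all arcs, and apply Lemma~\ref{lem:imp}. We get a family $\cB(X)$ of at most $4^b$ sets of size at most $b$, all compatible with $X$. For every $Y$ of size at most $b$ compatible with $X$, some $B\in\cB(X)$ satisfies $T(Y)\subseteq T(B)$.

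We keep a list of compatible pairs. Initially it holds all pairs $(X,B)$ with $X\in\cF$ and $B\in\cB(X)$. The invariant is that for every $Y$ as in the statement, some listed pair $(X,B)$ has $T(Y)\subseteq T(B)$. Every set compatible with this $B$ is then compatible with $Y$.

Let $d=4^b+1$. While the list has at least $m_0$ pairs, take $m_0$ of them and find the set $X^*$ of Lemma~\ref{lem:exchange} by brute force. Remove $d$ pairs whose second components are compatible with $X^*$, and insert the pairs $(X^*,B)$ for $B\in\cB(X^*)$. The list gets shorter. If a removed pair served for $Y$, then $X^*$ is compatible with $Y$, so one of the new pairs serves for $Y$. At the end, output the first components of the listed pairs.
\end{proof}

\subsection{The sweep}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:bundled}(1)]
Let $v_1,\dots,v_n$ be the order of $V(G)$ from Lemma~\ref{lem:order}, and put $P_j=\{v_1,\dots,v_j\}$. Let $\Gamma_j$ be the set of vertices outside $P_j$ with an out-neighbour in $P_j$.

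For $\tau\subseteq\wh\Gamma_j$, construct a network $H_{j,\tau}$ from $H$ as follows:
\begin{itemize}
\item remove all arcs from $\wh\Gamma_j$ to $\wh P_j$;
\item for every removed arc $(g,u)$ with $g\in\tau$, add the arc $(s,u)$;
\item for every $g\in\wh\Gamma_j\setminus\tau$, add the arc $(g,t)$.
\end{itemize}
In this network $P_j$ is an admissible prefix. Condition (B) holds in the setting of Theorem~\ref{thm:main}, and condition (A) in the setting of Theorem~\ref{thm:bundled}. We need two observations.

\emph{Every $s$--$t$ separator of $H_{j,\tau}$ is one of $H$.} Take an $st$-path in $H$. If it uses a removed arc with tail outside $\tau$, stop at the tail of the first such arc and go to $t$. If the resulting path still uses removed arcs, start at $s$ and jump to the head of the last one. We get an $st$-path of $H_{j,\tau}$ on a subset of the original vertices.

\emph{An $s$--$t$ separator $S$ of $H$ is one of $H_{j,\tau}$ for $\tau=R(S)\cap\wh\Gamma_j$.} Indeed, every added arc with tail in $R(S)$ has its head in $R(S)\cup S$.

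We compute families $\cF_0,\dots,\cF_n$, where $\cF_j$ consists of sets of at most $p$ deletable vertices of $P_j$. The invariant is that, if the instance has a solution, then it has a solution $Z$ with $Z\cap P_j\in\cF_j$. Start with $\cF_0=\{\emptyset\}$. Given $\cF_{j-1}$, let $\cF$ contain each $X\in\cF_{j-1}$, and also $X\cup\{v_j\}$ if $v_j$ is deletable and $|X|<p$. For every $k\le p$ and every $b$-trace $\tau$ of $H$ on $\wh\Gamma_j$, apply Lemma~\ref{lem:rep} in $H_{j,\tau}$ to the members of $\cF$ of size $k$. Let $\cF_j$ be the union of the outputs.

To check the invariant, take a solution $Z$ with $X=Z\cap P_j\in\cF$. Put $Y=\varphi^{-1}(Z\setminus P_j)$ and $\tau=R(\wh Z)\cap\wh\Gamma_j$. By the second observation, $X$ and $Y$ are compatible in $H_{j,\tau}$. So some $X'\in\cF_j$ with $|X'|\le|X|$ is compatible with $Y$ there. By the first observation, $X'\cup(Z\setminus P_j)$ is a solution. It therefore suffices to test the members of $\cF_n$.

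By Lemma~\ref{lem:traces}, each step considers at most $(qf(\ell)(1+\log n)+1)^{D(b)}$ traces. For every $D$, the quantity $(1+\log n)^D$ is at most $n$ times a computable function of $D$. Thus $|\cF_j|$ is at most $n$ times a function of $p,q,\ell$, and the running time follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
A digraph excludes $\BP_\ell$ and $\Lad_\ell$ for some $\ell$ computable from its cycle rank~\cite{cyclerank}. This gives the first item. For the second, let $H$ be the product of the digraph with the automaton.

For the third item we insert the vertices one at a time. At each step we know an odd cycle transversal $S$ of size at most $p+1$. A set $Z$ is an odd cycle transversal if and only if it meets every closed walk of odd length through a vertex of $S$. For each $v\in S$ take a separate copy of the product of the digraph with a parity counter. In this copy join $s$ to $(v,\text{even})$, and $(v,\text{odd})$ to $t$. The result is a \bc{} instance with $q\le2(p+1)$.
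\end{proof}

\subsection{Roles and levels}\label{ss:levels}

We now prove Lemma~\ref{lem:exchange}. We pass to subsequences several times. After each step the remaining pairs are numbered $1,\dots,m$, where $m$ is as large as we wish.

By the sunflower lemma and the pigeonhole principle, we may assume that the sets $X_a\cup B_a$ form a sunflower, and that all $X_a$ have the same size. Let $X^\circ\cup B^\circ$ be the core. Delete $X^\circ$ from $G$ and $\wh{X^\circ}\cup B^\circ$ from $H$; at the end we add $X^\circ$ to $X^*$. Admissibility is preserved. So we may assume that the $X_a$ are pairwise disjoint, that the $B_a$ are pairwise disjoint, and, after decreasing $k$, that
\[X_a=\{x_a^1,\dots,x_a^k\}.\]
If $k=0$ we are done. We call the superscripts $c\in[k]$ \emph{columns}.

Number the vertices of each bundle with integers from $[q]$; under (B), number them by their copy of $G[P]$. A vertex of $\wh X_a$ then has a \emph{name} in $[k]\times[q]$, whose first entry is its column. Give the vertices of $B_a$ distinct names from $[b]$. Let $W_a\subseteq\wh X_a\cup B_a$ be an inclusion-minimal $s$--$t$ separator. We may assume that the set of names occurring in $W_a$ does not depend on $a$. We call these names \emph{roles}, and write $w_a^\rho$ for the vertex of $W_a$ with role $\rho$. Let $R_a=R(W_a)$.

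\begin{lemma}\label{lem:signs}
After passing to a subsequence, every role $\rho$ is of one of two kinds:
\begin{itemize}
\item \emph{rising:} $w_{a'}^\rho\in R_a$ if and only if $a'<a$;
\item \emph{falling:} $w_{a'}^\rho\in R_a$ if and only if $a'>a$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $T_a$ be the set of vertices that reach $t$ in $H-W_a$. Make the properties $w_{a'}^\rho\in R_a$ and $w_{a'}^\rho\in T_a$ homogeneous, separately on the side $a'<a$ and on the side $a'>a$.

Suppose that $w_{a'}^\rho\in R_a$ fails on both sides. For each $a$, add a vertex $u_a$ with the same in-neighbours as $w_a^\rho$ and no out-neighbours. By the minimality of $W_a$, the vertex $u_a$ is reachable after deleting $W_a$. No other $u_{a'}$ is reachable. For large $m$ this contradicts Lemma~\ref{lem:anti}.

So $w_{a'}^\rho\in R_a$ holds on at least one side. By symmetry, so does $w_{a'}^\rho\in T_a$. Since $R_a\cap T_a=\emptyset$, each of the two properties holds on exactly one side.
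\end{proof}

Let $W_a^+$ and $W_a^-$ be the sets of vertices of $W_a$ with rising and falling roles, respectively.

\begin{definition}[\textbf{level}]
Let $H^+=H-W_m^-$. The \emph{level} $\lambda^+(y)$ of a vertex $y\in V(H)$ is the largest $a$ with $y\notin R_a$, or $0$ if there is no such $a$.
\end{definition}

Thus $s$ has level $0$, $t$ has level $m$, and the vertices of $W_a^+$ have level $a$.

\begin{lemma}\label{lem:level}
Suppose that a walk in $H^+$ starts at a level less than $a$ and reaches a level at least $a$. Then its first vertex of level at least $a$ belongs to $W_a^+$.
\end{lemma}
\begin{proof}
Let $(y,y')$ be an arc of $H^+$ with $\lambda^+(y)<\lambda^+(y')=e$. It suffices to show that $y'\in W_e^+$ and $e=\lambda^+(y)+1$. We have $y\in R_e$ and $y'\notin R_e$, so $y'\in W_e$. For every other index $e'>\lambda^+(y)$ we have $y\in R_{e'}$ and $y'\notin W_{e'}$, so $y'\in R_{e'}$. If the role of $y'$ were falling, there could be no index $e'>e$. Then $y'\in W_m^-$, which is impossible in $H^+$. So the role is rising, and there is no $e'$ with $\lambda^+(y)<e'<e$.
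\end{proof}

Reversing the numbering of the pairs exchanges the two kinds of roles. So every definition and statement about the sign $+$ has a mirror image for the sign $-$, which we use without repeating it. In particular, $H^-=H-W_1^+$, and $\lambda^-(y)$ is the least $a$ with $y\notin R_a$, or $m+1$ if there is none. The next lemma lets us treat the two signs separately.

\begin{lemma}\label{lem:combine}
Let $S\subseteq V(H)\setminus\{s,t\}$. Suppose that $S$ meets every path of $H^+$ from $\{y:\lambda^+(y)\le1\}$ to $t$, and every path of $H^-$ from $\{y:\lambda^-(y)\ge m\}$ to $t$. Then $S$ is an $s$--$t$ separator of $H$.
\end{lemma}
\begin{proof}
Let $U^+$ be the set of vertices reachable in $H^+-S$ from the first of these two sets, and define $U^-$ symmetrically. Then $U=U^+\cup U^-$ contains $s$ but not $t$. Moreover, $W_1^+\setminus S\subseteq U^+$ and $W_m^-\setminus S\subseteq U^-$. In $H-S$, every out-neighbour of a vertex of $U^+$ lies in $U^+$ or in $W_m^-\setminus S$, hence in $U$. The same holds for $U^-$. So no arc of $H-S$ leaves $U$.
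\end{proof}

\subsection{Classes of columns}\label{ss:classes}

We next decide which columns have to be pushed together. A path lies \emph{in the window $(\alpha,\beta)$} if it is a path of $H^+$ with all vertices in $\wh P$ and all levels strictly between $\alpha$ and $\beta$. From now on, $\rho$ and $\rho'$ denote rising roles from $[k]\times[q]$.

We keep the numbering of the pairs and the levels fixed. Choose a sufficiently large set
\[\Omega=\{\omega_1<\dots<\omega_N\}\subseteq\{2,\dots,m-1\}\]
on which the following properties and their mirror images are homogeneous. All indices in them range over $\Omega$, except where stated.
\begin{itemize}
\item[(H1)] For each name: $\wh X_\gamma$ has a vertex with this name whose level is in $(\alpha,\beta)$. There is a separate property for each of the cases $\gamma<\alpha<\beta$, $\alpha<\beta<\gamma$, $\gamma=1$ and $\gamma=m$.
\item[(H2)] For each $\rho,\rho'$: there is a path from $w_a^\rho$ to $w_{a'}^{\rho'}$ in the window $(\alpha,\beta)$, where $a,a'\in(\alpha,\beta)$. There is a separate property for each of the cases $a<a'$, $a=a'$ and $a>a'$.
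\item[(H3)] For each $\rho,\rho'$ and each $F\subseteq[k]$: there is a path as in (H2) that avoids all vertices of $W_\mu^+$ with column in $F$, where $\alpha<a<\mu<a'<\beta$.
\item[(H4)] For each column $c$: some path of $G[P]$ visits $x^c_{a_1},\dots,x^c_{a_{\ell^*}}$ in this order, where $a_1<\dots<a_{\ell^*}$.
\end{itemize}

The properties in (H1) are all false, because one level cannot lie in two disjoint windows. In other words, for $\alpha<\beta$ in $\Omega$,
\begin{equation}\label{eq:avoid}
\text{if $\gamma\in\Omega\cup\{1,m\}$ and $\gamma\notin[\alpha,\beta]$, then no vertex of $\wh X_\gamma$ has its level in $(\alpha,\beta)$.}
\end{equation}

\begin{definition}[\textbf{links and classes}]
Each true property in (H2) is a \emph{link} from the column of $\rho$ to the column of $\rho'$. The link is \emph{ascending} if it belongs to the case $a<a'$. The links form a directed multigraph on $[k]$, possibly with loops. Its strong components $K_1,\dots,K_g$, listed in topological order, are the \emph{classes}. A class is \emph{active} if some ascending link has both ends in it.
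\end{definition}

Within an active class we can travel forward in the host, while staying in a narrow range of levels.

\begin{lemma}\label{lem:transport}
Let $c,c'$ be columns of one active class. Let $k+1<i$ and $i+2k+2\le i'\le N-k-1$. Then $G[P]$ has a walk from $x^c_{\omega_i}$ to $x^{c'}_{\omega_{i'}}$ in which every vertex has a preimage with level in $(\omega_{i-k-1},\omega_{i'+k+1})$.
\end{lemma}
\begin{proof}
Go from $c$ to $c'$ by fewer than $k$ links, then one ascending link, and then fewer than $k$ links. Assign positions in $\Omega$ to the columns along the first part, starting at $i$. Each link changes the position by $+1$, $0$ or $-1$, according to its case in (H2). Do the same backwards along the last part, ending at $i'$. The middle link then goes from a position below $i+k$ to a position above $i'-k$, so it goes upwards, as required.

By homogeneity, every link is realized at the assigned positions by a path in the stated window. Where one path ends and the next begins, the two vertices lie in the same bundle. So the images of the paths under $\varphi$ form the desired walk.
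\end{proof}

We give each class its own position near the beginning of $\Omega$, with earlier classes further back. For $F\subseteq[k]$, let
\[X^+(F)=\{x^c_{\omega_{2j+2}}: j\in[g],\ c\in F\cap K_j\}.\]
A \emph{checkpoint at position $i$} is a vertex of $W^+_{\omega_i}\cap\wh P$. Its class is the class of its column.

\begin{definition}[\textbf{traversal}]
A \emph{traversal} of $K_j$ is a path in the window $(\omega_{2j-1},\omega_{2j+5})$ that goes from a checkpoint at position $2j+1$ to a checkpoint at position $2j+3$, and all of whose checkpoints have class $K_j$.
\end{definition}

A class that has a traversal is active. By Lemma~\ref{lem:level}, every traversal of $K_j$ contains a checkpoint at position $2j+2$.

\begin{lemma}\label{lem:traversal}
Let $F\subseteq[k]$ be such that $\wh{X^+(F)}$ meets every traversal, and let $\omega_{2k+3}<a<m$. Then $\wh{X^+(F)}\cup B_a$ meets every path of $H^+$ from a vertex of level at most $1$ to $t$.
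\end{lemma}
\begin{proof}
Take such a path that avoids $B_a$. We show that it contains a traversal. By Lemma~\ref{lem:level}, it has a vertex in $W_a^+$, which must lie in $\wh P$. No arc goes from $Q$ to $\wh P$, so all earlier vertices other than $s$ lie in $\wh P$ as well.

Consider this initial part of the path. By Lemma~\ref{lem:level}, its first checkpoint is at position $1$, the position grows by at most one from each checkpoint to the next, and position $2g+3$ is reached. So it has a subpath $\pi$ from a checkpoint at position $3$ to a checkpoint at position $2g+3$, with all positions in $[3,2g+3]$.

Take two consecutive checkpoints of $\pi$, at positions $i$ and $i'\le i+1$. The segment between them has no other checkpoint. By Lemma~\ref{lem:level}, its levels are therefore at most $\omega_{i+1}$ and at least $\omega_{i'-1}$. So the segment lies in the window $(\omega_{i'-2},\omega_{i+2})$ and witnesses a link. It follows that the index of the class never decreases along the checkpoints of $\pi$.

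Call a checkpoint of class $K_j$ \emph{ahead} if its position is at least $2j+3$. The last checkpoint of $\pi$ is ahead. Let $y$ be the first checkpoint that is ahead, let $K_j$ be its class, and let $y_0$ be the first checkpoint of this class on $\pi$. The position of $y_0$ is at most $2j+1$. Indeed, either $y_0$ starts $\pi$, or the previous checkpoint has an earlier class and is not ahead, and so has position at most $2j$.

All checkpoints from $y_0$ to $y$ have class $K_j$, and $y$ is at position exactly $2j+3$. Let $y_1$ be the last of them with position at most $2j+1$; its position is exactly $2j+1$. By the bounds on the levels above, $\pi[y_1,y]$ is a traversal of $K_j$.
\end{proof}

\subsection{Choosing the columns}\label{ss:cases}

It remains to divide the columns between the two signs. This is where the excluded minors enter the proof of the exchange lemma.

\begin{lemma}\label{lem:split}
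There are disjoint sets $F^+,F^-\subseteq[k]$ such that $\wh{X^+(F^+)}$ meets every traversal, and the mirror statement holds for $F^-$.
\end{lemma}

\begin{proof}[Proof under condition (A)]
Let $F^+$ be the union of the active classes, and define $F^-$ symmetrically. If $K_j$ has a traversal, then $K_j\subseteq F^+$. So $\wh{X^+(F^+)}$ contains the checkpoints of this traversal at position $2j+2$.

Suppose that $c\in F^+\cap F^-$. For $u=1,2,\dots$ let $z_u=x^c_{\omega_i}$ with $i=(2k+2)u$. Lemma~\ref{lem:transport} gives a walk from $z_u$ to $z_{u+1}$. The windows of the walks for $u$ and $u'$ are disjoint when $|u-u'|\ge2$. A vertex of $G$ has at most $q$ preimages, so it lies on at most $2q$ of these walks. The mirror image of Lemma~\ref{lem:transport} gives walks from $z_{u+1}$ to $z_u$ with the same bound.

For each $u$, the two walks form a strongly connected subgraph of $G[P]$. These subgraphs form a chain of congestion $4q$. For large $N$, Lemma~\ref{lem:chains}(2) contradicts (A).
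\end{proof}

Under (B) a column may belong to an active class for both signs, as happens in a ladder. So we discard more columns, and keep only those that can be followed by a path rather than a walk.

\begin{proof}[Proof under condition (B)]
Let $F^+$ be the set of columns for which (H4) holds, and define $F^-$ symmetrically. A column in both sets would give a reversal of size $\ell^*$. So the sets are disjoint by Lemma~\ref{lem:chains}(1).

Suppose that a traversal of $K_j$ avoids $\wh{X^+(F^+)}$. By (B), it lies in a single copy $G'$ of $G[P]$. Let $\rho$ and $\rho'$ be the roles of its first and last vertex. All vertices with these roles lie in $G'$, and the columns of $\rho$ and $\rho'$ lie in the active class $K_j$. The checkpoints of the traversal all have class $K_j$, so it avoids every vertex of $W^+_{\omega_{2j+2}}$ with column in $F^+$. Thus (H3) holds for $\rho$, $\rho'$ and $F^+$.

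We now repeat this traversal many times. For $u\in[k\ell^*]$, put $i_u=(4k+6)u$ and $\mu_u=\omega_{i_u}$. By (H3), there is a path $\pi_u$ in the window $(\omega_{i_u-k-3},\omega_{i_u+k+3})$ with the following properties:
\begin{itemize}
\item it starts at the checkpoint with role $\rho$ at position $i_u-k-2$;
\item it ends at the checkpoint with role $\rho'$ at position $i_u+k+2$;
\item it avoids the vertices of $W^+_{\mu_u}$ with column in $F^+$.
\end{itemize}
This path lies in $G'$. Because of its window, it avoids $W^+_{\mu_v}$ for all $v\ne u$.

The end of $\pi_u$ and the start of $\pi_{u+1}$ are $2k+2$ positions apart. Lemma~\ref{lem:transport} joins their images by a walk in $G[P]$, with the window $(\omega_{i_u+1},\omega_{i_{u+1}-1})$. By~\eqref{eq:avoid}, this walk avoids $X_m$ and every $X_{\mu_v}$. Although it may have been assembled from paths in different copies, condition (B) lets us lift all of it to $G'$. The lifted walk avoids $W_m^-$, so it lies in $H^+$.

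Concatenate the paths $\pi_u$ with the lifted walks, and erase cycles. We get a path $\pi$ that lies in both $G'$ and $H^+$, starts below level $\mu_1$, and ends above level $\mu_{k\ell^*}$. Each of its vertices in $\bigcup_uW^+_{\mu_u}$ has a column outside $F^+$. By Lemma~\ref{lem:level}, the first vertex of $\pi$ of level at least $\mu_u$ lies in $W^+_{\mu_u}$. These $k\ell^*$ vertices appear on $\pi$ in increasing order of $u$, and some $\ell^*$ of them have the same column $c\notin F^+$.

Since $\pi$ lies in one copy, its image is a path of $G[P]$. This path witnesses (H4) for $c$. So $c\in F^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Take $F^+$ and $F^-$ from Lemma~\ref{lem:split}, and let $X^*=X^+(F^+)\cup X^-(F^-)$. This set has at most one vertex from each column, so $|X^*|\le k$. Consider any index $a$ with $\omega_{2k+3}<a<\omega_{N-2k-2}$. By Lemma~\ref{lem:traversal} and its mirror image, $\wh{X^*}\cup B_a$ satisfies the assumptions of Lemma~\ref{lem:combine}. So $X^*$ is compatible with $B_a$. For large $N$ there are at least $d$ such indices.
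\end{proof}

\section{Lower bounds}\label{sec:lb}

\subsection{$W[1]$-hardness of \dmc{} with bidirected paths}

The following reduction is that of Pilipczuk and Wahlstr\"om~\cite{four}, modified so that the strong components are plain bidirected paths, with no weights and no undeletable vertices. We give it in full because the dichotomy depends on this.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We reduce from \textsc{Multicolored Clique} with $k$ colour classes, each identified with $[n]$. Let $E=\binom k2$.

A \emph{track} consists of $E+1$ disjoint copies of $\BP_n$, each with positions $1,\dots,n$. Create a track $Z^i$ for each $i\in[k]$, and tracks $X^{ij}$ and $Y^{ij}$ for each ordered pair $i\ne j$. We write $X^{ij}(a)$ for the set of vertices at position $a$, and similarly for the other tracks. An arc between two sets stands for all arcs between their elements. The budget is
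\[p=(E+1)\bigl(k+2k(k-1)\bigr)+E.\]

For each $i<j$ create a \emph{grid} of cells $(a,a')\in[n]^2$, with arcs from $(a,a')$ to $(a+1,a')$ and to $(a,a'+1)$. The cell is a single vertex if vertex $a$ of class $i$ is adjacent to vertex $a'$ of class $j$. Otherwise it is a set of $p+1$ vertices. \emph{Line $a$ of $(i,j)$} is the row $(a,1),\dots,(a,n)$ of this grid, and \emph{line $a$ of $(j,i)$} is its column $(1,a),\dots,(n,a)$.

There are four terminal pairs. Put $(s^{ij},t^{ij})=(s_3,t_3)$ if $i<j$, and $(s^{ij},t^{ij})=(s_4,t_4)$ if $i>j$. We use the conventions $X^{ij}(n+1)=\{s^{ij}\}$ and $Y^{ij}(0)=\{t^{ij}\}$. For all $i\ne j$ add the following arcs:
\begin{itemize}
\item from $s_1$ to $X^{ij}(1)$ and $Z^i(1)$, and from $X^{ij}(n)$ and $Z^i(n)$ to $t_1$;
\item from $s_2$ to $Z^i(1)$ and $Y^{ij}(1)$, and from $Y^{ij}(n)$ to $t_2$;
\item from $s^{ij}$ to $X^{ij}(n)$, and from $Y^{ij}(1)$ to $t^{ij}$;
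\item $X^{ij}(a)\to Z^i(a+1)$, $Z^i(a)\to Y^{ij}(a+1)$ and $X^{ij}(a+1)\to Y^{ij}(a)$, for $1\le a<n$;
\item from $X^{ij}(a+1)$ to the first cell of line $a$ of $(i,j)$, and from the last cell of this line to $Y^{ij}(a-1)$, for $a\in[n]$.
\end{itemize}
Every strong component is a single vertex or a copy of $\BP_n$, so we have built a $\cC$-digraph.

Suppose that $a_1,\dots,a_k$ is a clique. Delete position $a_i$ from $Z^i$, $X^{ij}$ and $Y^{ij}$, and delete the cell $(a_i,a_j)$ from the grid of each pair $i<j$. This removes $p$ vertices. In the $X$- and $Z$-tracks, $s_1$ reaches only positions below the deleted ones. The grids and the $Y$-tracks do not lead to $t_1$. Likewise, $s_2$ reaches only positions below the deleted ones. So the first two pairs are separated.

The terminal $s_3$ reaches $X^{ij}$ only for $i<j$, and only above position $a_i$. It reaches $Z^i$ only above position $a_i$. Hence it enters the grid of $i<j$ only at rows $a\ge a_i$, and it cannot reach the last cell of row $a_i$. So for $i<j$ it can enter $Y^{ij}$ only at positions at least $a_i$, and position $a_i$ is deleted. It also does not reach the last cell of row $1$ in any grid. Thus $t_3$ is unreachable from $s_3$. The fourth pair is symmetric.

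Conversely, take a solution. Each copy in each track lies on an $s_1t_1$-path or an $s_2t_2$-path with no other non-terminal vertices, so it contains a deleted vertex. At most $E$ further vertices are deleted. Hence every track has a copy with exactly one deleted vertex. Let $\xi$, $\zeta_i$ and $\eta$ be the deleted positions in such copies of $X^{ij}$, $Z^i$ and $Y^{ij}$, with one copy of $Z^i$ fixed for all $j$.
\begin{itemize}
\item If $\xi>\zeta_i$, an arc $X^{ij}(\zeta_i)\to Z^i(\zeta_i+1)$ lies on a surviving $s_1t_1$-path.
\item If $\zeta_i>\eta$, an arc $Z^i(\eta)\to Y^{ij}(\eta+1)$ lies on a surviving $s_2t_2$-path.
\item If $\eta>\xi$, an arc $X^{ij}(\xi+1)\to Y^{ij}(\xi)$ lies on a surviving $s^{ij}t^{ij}$-path.
\end{itemize}
So $\xi=\zeta_i=\eta$. It follows that some cell of line $\zeta_i$ of $(i,j)$ is deleted entirely. There are $E$ grids, so exactly one vertex is deleted in each. In the grid of $i<j$, this vertex is a whole cell that lies in row $\zeta_i$ and in column $\zeta_j$. Therefore $\zeta_1,\dots,\zeta_k$ is a clique.
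\end{proof}

\subsection{$W[1]$-hardness of \bc{} with ladders}

\begin{proof}[Proof of Theorem~\ref{thm:bundled}(2)]
The class $\cC$ contains all bidirected paths or all directed ladders. In the first case the previous reduction applies, with $q=4$.

In the second case, start from the same \bc{} instance. In the host, replace each bidirected path $v_1,\dots,v_n$ of a track by a ladder. To do so, remove the arcs $(v_a,v_{a+1})$, add a path $(u_1,\dots,u_n)$ of undeletable vertices, and join $u_a$ and $v_a$ in both directions. In the network, subdivide each of the four copies of $(v_a,v_{a+1})$ twice, and map the two new vertices to $u_a$ and $u_{a+1}$. Arcs are still mapped to arcs, bundles have size at most $8$, and the solutions are unchanged. Every strong component of the new host is a ladder or a single vertex.
\end{proof}

\section{Conclusions}\label{sec:conc}

The tractability of \dmc{} in acyclic digraphs extends to all digraphs that exclude a bidirected path. Unless $\mathrm{FPT}=W[1]$, it extends to no other class of strong components that is closed under butterfly minors. Our hardness results use the freedom to connect the components arbitrarily. They do not classify restrictions on the digraph as a whole, where other reasons for tractability exist, such as symmetry of all arcs~\cite{bdt,mr}.

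The running time of our algorithm is governed by Ramsey's theorem and the directed grid theorem. We do not know whether time $2^{\mathrm{poly}(p,r,\ell)}n^{O(1)}$ is possible, even with $\ell$ replaced by the cycle rank. It would also be interesting to have the corresponding classification for arc deletions. Finally, our methods say nothing about kernels. In view of the recent lower bound for \textsc{Directed Feedback Vertex Set}~\cite{kk}, a natural form of the kernelization question of~\cite{dags} is whether \textsc{Multicut} in acyclic digraphs has a polynomial kernel for every fixed $r$.

\end{document}
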